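# Energy barriers of translation-invariant quantum codes on generic tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the energy barrier of translation-invariant stabiliser codes in three dimensions. Every topologically ordered code of this kind has point-like charges that can be pulled apart at an energy cost logarithmic in their separation. The best lower bound known for the barrier between ground states has likewise been logarithmic in the linear size $L$. We show that the barrier can be much larger. For an explicit code with eight qubits per site, it is at least $\exp(c(\log\log L)^2)$ for almost all $L$ coprime to 30, and so exceeds every power of $\log L$. For the same code it is $O(\log L)$ when $L+1$ is a power of 2. The difference is caused by the binary expansions of the multiples of $L$. Proofs rely on a local normal form for sparse configurations of charges and on a multi-scale decomposition of paths.

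*Keywords:* Stabiliser codes, energy barrier, quantum memory, fractal spin liquids, Frobenius map.

*MSC2020:* 81P73; 82C20; 94B05; 11T55.

## 1 Introduction and main results

### 1.1 Background

The *energy barrier* of a quantum memory is the smallest energy that must be reached along a sequence of local errors that corrupts the stored information. It plays the role that the communication height plays in the theory of metastability. For local stabiliser codes it is bounded in two dimensions (Bravyi and Terhal [4]), while for the four-dimensional toric code it grows linearly with the size [6]. See Brown et al. [5] for a review.

In three dimensions, two lines of work have produced unbounded barriers.

(I) *Translation-invariant codes.* Haah [7] found a code without string-like logical operators, the cubic code. Bravyi and Haah [2] proved that such codes have a barrier of order at least $\log L$ on a torus of side $L$, and that this is attained by the cubic code for suitable $L$. Further examples are the fractal spin liquids of Yoshida [15].

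(II) *Codes without translation invariance.* The welded code of Michnicki [13] has a barrier of order $L^{2/3}$, and the layer codes of Williamson and Baspin [14] have a barrier of order $L$.

The gap between (I) and (II) is usually attributed to a theorem of Haah [8]. It says that a topologically ordered translation-invariant stabiliser code in three dimensions has point-like charges, and that a charge can be isolated at an energy cost logarithmic in the distance. This is often summarised by saying that translation invariance limits the barrier to $O(\log L)$. However, a logical error requires the charges to be annihilated again after they have wound around the torus, and the theorem does not say at what cost this can be done for a given $L$. To our knowledge, no super-logarithmic lower bound has been proved for any translation-invariant stabiliser code in three dimensions, along any sequence of sizes. How the barrier of such codes depends on the periodic identifications is also the subject of a recent conjecture of Hopkin, Albert and Williamson [9].

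In the present paper we give a translation-invariant code whose barrier exceeds every power of $\log L$ for almost all $L$ coprime to 30. The code is a fractal spin liquid over the field with 16 elements, written in the polynomial formalism of [8].

Section 1.2 defines the code and Section 1.3 states three theorems. Section 2 introduces charges, together with a moment that detects logical errors. Section 3 provides a normal form for sparse configurations on the infinite lattice, which Section 4 applies on the torus. The theorems are proved in Section 5. The proofs of the statements in Sections 2–4 are collected in Appendix A.

### 1.2 Model

Let $\mathbb F\triangleq\mathbb F_{16}$. Fix $\tau\in\mathbb F\setminus\mathbb F_4$, list the elements of $\mathbb F_4$ as $\alpha_1,\dots,\alpha_4$, and put $\theta_i\triangleq1/(\tau+\alpha_i)$. Define
$$f\triangleq\theta_2(1+x_1)+\theta_1(1+x_2),\qquad g\triangleq\theta_3(1+x_1)+\theta_1(1+x_3).$$
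For $L\ge3$, let $\mathcal R\triangleq\mathbb F[x_1,x_2,x_3]/(x_1^L-1,x_2^L-1,x_3^L-1)$. Elements of $\mathcal R$ are $\mathbb F$-valued functions on the torus $\mathbb Z_L^3$. A bar denotes the substitution $x_i\mapsto x_i^{-1}$.

Each site carries two groups of four qubits. Fix a basis of $\mathbb F$ over $\mathbb F_2$. Use it to label the $X$-type Pauli operators on a group by elements of $\mathbb F$, and use the trace-dual basis for the $Z$-type operators. Up to phases, Pauli operators are then products $X(A,B)Z(A',B')$ with $A,B,A',B'\in\mathcal R$. The two factors commute if and only if the constant term of $A\bar A'+B\bar B'$ has trace zero.

The stabiliser generators are
$$X(\beta x^ag,\ \beta x^af),\qquad Z(\beta x^a\bar f,\ \beta x^a\bar g),$$
where $a\in\mathbb Z_L^3$ and $\beta$ runs over the basis. They commute, each is supported in a unit cube, and the family is translation invariant. Since $f$ and $g$ are coprime polynomials, an operator supported in a box of side at most $L-2$ that commutes with all generators is a stabiliser. Thus the code is topologically ordered.

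The *energy* of a Pauli operator is the number of generators with which it anticommutes. A *logical error* is a Pauli operator of energy zero that is not a stabiliser, up to a phase. For odd $L$ such errors exist (see Section 5.3). A *path* is a sequence of Pauli operators that starts at the identity and in which consecutive terms differ on one qubit. The *energy barrier* is
$$\Gamma(L)\triangleq\min_{\text{paths ending in a logical error}}\ \max_{P\in\text{path}}\ \mathrm{energy}(P).$$

The *syndrome* of $X(A,B)$ is $fA+gB$. The energy of $X(A,B)$ lies between the number of sites in the support of its syndrome and four times that number. The map $(A',B')\mapsto(\bar B',\bar A')$ carries the syndromes and stabilisers of $Z$-type operators to those of $X$-type operators. It therefore suffices to consider the latter.

### 1.3 Three theorems on the energy barrier

**Theorem 1.1 (Energy barrier: almost all sizes).** *There is a constant $c>0$ such that*
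$$\Gamma(L)\ge\exp\big(c(\log\log L)^2\big)$$
*for all $L$ coprime to 30, except for a set of density zero.*

This follows from an arithmetic criterion. Call $L$ *$h$-generic* if no non-zero multiple of $L$ is a sum of at most $h$ terms $\pm2^j$ with $0\le j\le2^h$.

**Theorem 1.2 (Energy barrier: arithmetic criterion).** *There is a constant $c>0$ such that, for all sufficiently large $h$ and all $h$-generic $L$ coprime to 30,*
$$\Gamma(L)\ge\exp\big(c(\log h)^2\big).$$

Some condition on $L$ is necessary.

**Theorem 1.3 (Energy barrier: exceptional sizes).** *If $k\ge1$ and $16^k\equiv1\pmod L$, then $\Gamma(L)\le96k+12$. In particular, $\Gamma(L)=O(\log L)$ along $L=2^k-1$. These sizes are coprime to 30 when $k$ is odd.*

The mechanism is as follows. The syndrome $f^{2^j}$ occupies only three sites and can be created with energy $O(j)$. At an energy well above $\log L$, such syndromes wind around the torus many times, so Euclidean locality is of no use. We replace it by a metric in which a step of length $2^j$ counts as a single step. If $L$ is generic, then the torus has no short non-contractible loop in this metric. The difficulty is that a low-energy syndrome may still have many more points than the shortest such loop has steps, so it cannot simply be lifted to the infinite lattice. We therefore work in local charts.

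The theorems concern the energy barrier only, and we make no claim about the memory time at positive temperature. Our lower bound is smaller than every power of $L$, and we do not know the true order of $\Gamma(L)$ for typical $L$. The proof does not cover the cubic code.

## 2 Charges and moments

Throughout Sections 2–4, $L$ is coprime to 30. All coefficients have characteristic 2.

### 2.1 Charges

It is convenient to add a fourth, non-periodic direction. For an indeterminate $t$ and $a\in\mathbb Z^4$, put
$$\ell_i(t)\triangleq1+\theta_it,\qquad\varphi(a)\triangleq\prod_{i=1}^4\ell_i^{a_i}\in\mathbb F(t).$$
A *configuration* is a finitely supported $\mathbb F$-valued function, and $\delta_a$ is the indicator of $a$. The *charge* of a configuration $N$ on $\mathbb Z^4$ is $\sum_aN(a)\varphi(a)$. A configuration of charge zero is called a *piece*. Since $f$ and $g$ vanish under the substitution $x_i=\ell_i(t)$, their translates are pieces.

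Write $|a|$ for the supremum norm. The *extent* of a set is its diameter in this norm. The next two lemmas contain all the algebra we need. They are proved in Appendix A.1.

**Lemma 2.1 (Splitting).** *Let $\varepsilon,\varepsilon'$ be distinct non-zero elements of $(\mathbb Z/2)^4$. There are $v\equiv\varepsilon$ and $v'\equiv\varepsilon'$ with $|v|,|v'|\le3$ such that, for all $p\in\mathbb Z^4$ and $j\ge0$,*
$$\varphi(p)=c\,\varphi(p+2^jv)+c'\varphi(p+2^jv')\qquad\text{for some }c,c'\in\mathbb F\setminus\{0\}.$$

A residue class modulo $2^j$ in $\mathbb Z^4$ has 16 *subclasses* modulo $2^{j+1}$. Call a set *binary* if, for every $j\ge0$, it meets at most two subclasses of each class modulo $2^j$.

**Lemma 2.2 (Independence).** *A piece with binary support is zero. In particular, $\varphi(p)$ and $\varphi(q)$ are linearly independent over $\mathbb F$ when $p\ne q$.*

### 2.2 Moments

Let $\Lambda\triangleq L\mathbb Z^3\times\{0\}$ and $\mathbb T\triangleq\mathbb Z^4/\Lambda$. Write $\pi$ for the projection onto $\mathbb T$, acting on configurations by summing over fibres. We view syndromes as configurations on the slice $a_4=0$ of $\mathbb T$.

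Let
$$\mathcal Z\triangleq\{z\in\overline{\mathbb F}:\ \ell_1(z)^L=\ell_2(z)^L=\ell_3(z)^L=1\}.$$
For $z\in\mathcal Z$ we have $\ell_4(z)\ne0$. Indeed, otherwise $\ell_1(z)=1+\theta_1/\theta_4$ would be a non-trivial 15th root of unity, whereas $L$ is coprime to 15. We can therefore define the *moment* $\mu(N)$ of a piece $N$ as the vector with entries
$$\mu(N)_{z,i}\triangleq\sum_aN(a)\,\varphi(a)(z)\,a_i,\qquad z\in\mathcal Z,\ i\in\{2,3\}.$$
The moment is linear in $N$. It is invariant under translations by $\Lambda$, because $\varphi(\lambda)(z)=1$ for $\lambda\in\Lambda$ and $N$ has charge zero.

A step of a path that changes the $X$-part adds $cx^a$ to $A$ or to $B$, for some $c\in\mathbb F$ and some site $a$. Associate with this step the piece $cx^af$ or $cx^ag$, respectively, using any lift of $a$. The following lemma is proved in Appendix A.2.

**Lemma 2.3 (Moments detect logical errors).** *Suppose that the $X$-part of a path ends at $X(A,B)$ with $fA+gB=0$. If the moments of the associated pieces sum to zero, then $X(A,B)$ is a stabiliser.*

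## 3 A local normal form

A *splitting scheme* is a sequence $H_0,H_1,\dots$ of linear maps on configurations on $\mathbb Z^4$ such that, for all $j$ and $p$, either $H_j\delta_p=\delta_p$ or
$$H_j\delta_p=c\,\delta_{p+2^jv}+c'\delta_{p+2^jv'}$$
as in Lemma 2.1. In the second case we say that $p$ *splits at level $j$*. Each $H_j$ preserves charges, and preserves residue classes modulo $2^j$. Put $G_j\triangleq H_{j-1}\cdots H_0$.

A *line of descent* from $y$ is a sequence with $p_0=y$ and $p_{j+1}\in\operatorname{supp}H_j\delta_{p_j}$. We call $p_j$ a *descendant* of $y$ at level $j$. Note that
$$|p_j-y|<3\cdot2^j.\tag{3.1}$$

The next proposition moves any finite set into a binary set. The number of splits does not depend on the extent of the set. The proof is given in Appendix A.3.

**Proposition 3.1 (Local normal form).** *Let $Y\subset\mathbb Z^4$ be finite, and let $w\colon Y\to(0,1]$ have sum at most 1. Put $k(y)\triangleq11\log_2(1/w(y))$. There is a splitting scheme with the following properties.*

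*(a) A line of descent from $y\in Y$ contains at most $k(y)$ splits. Hence $G_j\delta_y$ has at most $2^{k(y)}$ points and is eventually equal to a configuration $G\delta_y$.*

*(b) $GN=0$ for every piece $N$ supported in $Y$.*

*(c) Let $b\in\mathbb N$, and let $Y'\subseteq Y$ be a union of $i$ sets of extent at most $2^b$, with $k(y)\le k$ on $Y'$. Then there is a level $j\le b+3\cdot2^k\,\#Y'$ at which each class modulo $2^j$ contains at most $i$ descendants of $Y'$. If $Y'=Y$ and $i=1$, then no descendant of $Y$ splits at level $j$ or later.*

## 4 Fillings on the torus

### 4.1 Parameters

Fix an integer $m\ge4$ and put
$$E\triangleq2^{m^2-2},\qquad r_i\triangleq32^im^2,\qquad\rho\triangleq r_{2m+1},\qquad R\triangleq2^{m+7}m^2\rho,$$
$$\eta\triangleq2^{15\rho},\qquad\Delta\triangleq(m+1)\eta,\qquad K\triangleq(3E^2+2)\Delta.$$
Let $\|a\|$ be the word length in $\mathbb Z^4$ with respect to the generators
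$$\{2^jv:\ 0\le j\le K,\ |v|\le3\}.$$
The words *distance*, *diameter* and *ball* refer to this metric and to its quotient on $\mathbb T$. In this section we assume that
$$\|\lambda\|>8R\qquad\text{for all }\lambda\in\Lambda\setminus\{0\}.\tag{H}$$

A *filling* of a configuration $s$ on $\mathbb T$ is a finite list $\mathcal N$ of pieces with $\sum_{N\in\mathcal N}\pi N=s$. Its *moment* is $\sum_N\mu(N)$, and its *footprint* is $\bigcup_N\pi(\operatorname{supp}N)$. We say that $\mathcal N$ has

- *complexity $r$* if each piece has diameter at most $r$ and the supports have total cardinality at most $2^r$;
- *scale $n$* if each piece has extent at most $2^n$.

### 4.2 Clearing a region

Call $U\subseteq\mathbb T$ *admissible* if it is a union of sets $U_\kappa$ at mutual distance more than $50\rho$, each contained in a ball of radius $R/2$. The first lemma is the ball-growing argument of Awerbuch and Peleg [1] and Linial and Saks [10].

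**Lemma 4.1 (Covering).** *Let $X\subset\mathbb T$ have at most $3E$ points. There are admissible sets $U^0,\dots,U^{m-1}$ such that, for each $\xi\in X$, the ball of radius $\rho$ around $\xi$ lies in one of them.*

The second lemma pushes a filling of zero, or a configuration that has a filling, out of an admissible set. In part (b), the bounds on the complexity of the output depend on the size of $s$ and not on the size of the given filling.

**Lemma 4.2 (Clearing).** *Let $U$ be admissible. Let $\mathcal N$ be a filling of $s$ with complexity $r$ and scale $n$, where $16\le r\le\rho$ and $n+\eta\le K$.*

*(a) Suppose that $s=0$. Then there is a filling of $0$ with the same moment, complexity $25r$ and scale $n+\eta$. Its footprint avoids $U$ and lies within distance $12r$ of the footprint of $\mathcal N$.*

*(b) Suppose that $\#\operatorname{supp}s\le2^{r'}$ with $16\le r'\le r$, and that for some $0\le b\le n$ the following holds:*

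*$(\ast)$ every subset of $\pi^{-1}(\operatorname{supp}s)$ with diameter at most $2R$ and extent at most $2^{n+r}$ is a union of two sets of extent at most $2^{b+r}$.*

*Then there are a configuration $s'$ that vanishes on $U$ and has at most $2^{13r'}$ points, and a filling $\mathcal M$ of $s+s'$ with complexity $24r'$ and scale $b+\eta$. Each point in the support of $s'$ or in the footprint of $\mathcal M$ has the form $\xi+\pi(u)$, with $\xi\in\operatorname{supp}s$, $\|u\|\le12r'$ and $|u|\le2^{b+\eta-1}$.*

Both lemmas are proved in Appendix A.4.

### 4.3 Rigidity and compression

Applying Lemma 4.2 to the $m$ sets of Lemma 4.1 in turn gives the two facts on which the lower bound rests. They are proved in Appendix A.5.

**Proposition 4.3 (Rigidity).** *Let $\mathcal N$ be a filling of $0$ with complexity $r_{m+1}$ and scale $K-\Delta$. If its footprint lies within distance $r_{m+1}$ of a set of at most $3E$ points, then its moment is zero.*

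Call $s$ *$(b,b')$-gapped* if there is no $u\in\mathbb Z^4$ with $\|u\|\le4R$ and $2^b<|u|\le2^{b'}$ such that $\pi(u)$ is a difference of two points of $\operatorname{supp}s$.

**Proposition 4.4 (Compression).** *Let $s$ and $\tilde s$ have at most $E$ points each. Suppose that $s+\tilde s$ has a filling with complexity $r_m+1$ and scale $n\le K-\Delta$. Let $0\le b\le n$, and assume that either $b=n$ or both $s$ and $\tilde s$ are $(b,n+\Delta)$-gapped.*

*Then $s+\tilde s$ has a filling with complexity $r_m$ and scale $b+\Delta$, whose footprint lies within distance $r_m$ of $\operatorname{supp}s\cup\operatorname{supp}\tilde s$.*

## 5 Proof of the three theorems

### 5.1 Arithmetic criterion

Step 3 below adapts the multi-scale decomposition of paths due to Bravyi and Haah [2].

*Proof of Theorem 1.2.* Put $m\triangleq\lfloor\frac1{12}\log_2h\rfloor$. We have $R=2^{11m+12}m^4$ and $\log_2K\le16\rho\le R$. Hence, for large $h$,
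$$24R\le h,\qquad K\le2^h.$$
Each coordinate of a vector of word length at most $8R$ is a sum of at most $24R$ terms $\pm2^j$ with $j\le K$. Since $L$ is $h$-generic, (H) holds. We show that $\Gamma(L)>E=2^{m^2-2}$, which proves the theorem.

Consider a path of energy at most $E$ that ends at energy zero. Let $s_0,\dots,s_T$ be the syndromes of its $X$-part. Then $s_0=s_T=0$, and each $s_i$ has at most $E$ points. Let $\mu_i$ be the sum of the moments of the pieces associated with the first $i$ steps. By Lemma 2.3, and by the symmetry between the $X$-part and the $Z$-part, it suffices to prove that $\mu_T=0$.

*Step 1: Linked times.* Call two times $i,i'$ *$n$-linked* if $s_i+s_{i'}$ has a filling with complexity $r_m$, scale $n$ and moment $\mu_i+\mu_{i'}$, whose footprint lies within distance $r_m$ of $\operatorname{supp}s_i\cup\operatorname{supp}s_{i'}$. Equal times are $0$-linked by the empty list. Consecutive times are $0$-linked by the piece associated with the step, or by the empty list if the step does not change the $X$-part.

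*Step 2: Transitivity.* Let $n\le K-2\Delta$, and suppose that both $i,i'$ and $i',i''$ are $n$-linked. We claim that:

1. the times $i,i''$ are $(n+\Delta)$-linked;
2. they are $(b+\Delta)$-linked if $b\le n$ and both $s_i$ and $s_{i''}$ are $(b,n+\Delta)$-gapped.

The two given fillings together form a filling $\mathcal N$ of $s_i+s_{i''}$, with complexity $r_m+1$, scale $n$ and moment $\mu_i+\mu_{i''}$. Proposition 4.4 yields a filling $\mathcal M$ of $s_i+s_{i''}$ with the required complexity, scale and footprint.

The concatenation of $\mathcal N$ and $\mathcal M$ is a filling of $0$, with complexity $r_m+2\le r_{m+1}$ and scale $n+\Delta\le K-\Delta$. Its footprint lies within distance $r_m$ of the supports of $s_i,s_{i'},s_{i''}$. By Proposition 4.3, $\mathcal M$ and $\mathcal N$ have the same moment. This proves both claims.

*Step 3: Induction over scales.* Put $n_k\triangleq3k\Delta$. Let $\mathcal T_k$ consist of $0$, $T$, and all times $i$ such that $s_i$ is not $(n_l,n_{l+1})$-gapped for any $l<k$. We show that, for $0\le k\le E^2$, consecutive elements of $\mathcal T_k$ are $n_k$-linked. For $k=0$ this is Step 1.

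Assume the statement for some $k<E^2$. Let $i_0<i_1<\dots<i_p$ be consecutive in $\mathcal T_k$, with $i_0$ and $i_p$ consecutive in $\mathcal T_{k+1}$. We may assume that $p\ge2$. The syndromes at times $i_1,\dots,i_{p-1}$ are $(n_k,n_{k+1})$-gapped.

Apply claim 2 repeatedly, with $n=n_k+\Delta$ and $b=n_k$. It shows that $i_1$ is $(n_k+\Delta)$-linked to each of $i_2,\dots,i_{p-1}$. Two applications of claim 1 then show that $i_0$ and $i_p$ are $(n_k+3\Delta)$-linked. All values of $n$ used here are at most $3E^2\Delta=K-2\Delta$.

*Step 4: Conclusion.* By (H), the difference of two points of $\mathbb T$ has at most one preimage of word length at most $4R$. Hence a pair of points of $s_i$ can violate the gap condition for at most one value of $l$. There are fewer than $E^2$ pairs, so $\mathcal T_{E^2}=\{0,T\}$.

Thus $0$ and $T$ are linked. Since $s_0=s_T=0$, the corresponding filling has empty footprint, and so $\mu_T=0$. ∎

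### 5.2 Almost all sizes

*Proof of Theorem 1.1.* Let $M$ be large, and put $h\triangleq\lfloor(\log M)^{1/5}\rfloor$ and $Q\triangleq\exp(\sqrt{\log M})$. Call a prime *bad* if it is not $h$-generic.

There are at most $(2^{h+1}+3)^h$ sums of at most $h$ terms $\pm2^j$ with $0\le j\le2^h$. Each non-zero one has at most $2^{h+1}$ prime factors. So there are at most $2^{2h^2}$ bad primes. The number of $L\le M$ with a bad prime factor larger than $Q$ is therefore at most $M2^{2h^2}/Q=o(M)$.

Next, by Mertens' estimate,
$$\sum_{L\le M}\ \sum_{\substack{p\le Q,\ k\ge1\\p^k\mid L}}\log p\ \le\ M\sum_{p\le Q}\frac{\log p}{p-1}=O(M\log Q).$$
Each $L\ge\sqrt M$ with no prime factor larger than $Q$ contributes at least $\frac12\log M$ to the left-hand side. So there are only $o(M)$ such $L$.

Hence all but $o(M)$ integers $L\le M$ have an $h$-generic prime factor, and are themselves $h$-generic. Since $\log h\sim\frac15\log\log M$, the claim follows from Theorem 1.2. ∎

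### 5.3 Exceptional sizes

*Proof of Theorem 1.3.* We first show that, for all $c\in\mathbb F$ and all sites $a$, the operator $X(cx^af^{2^j-1},0)$ can be reached by a path whose syndromes occupy at most $6j+3$ sites. This is clear for $j=0$.

The polynomial $f^{2^j}$ has at most three terms. So $f^{2^{j+1}-1}=f^{2^j}f^{2^j-1}$ is a sum of at most three translated multiples of $f^{2^j-1}$, each with a syndrome on at most three sites. Creating them one after another raises the bound by at most 6.

If $16^k\equiv1\pmod L$, then $f^{16^k}=f$ in $\mathcal R$. Hence $A\triangleq1+f^{16^k-1}$ satisfies $fA=0$. At the point $(1,1,1)$, both $f$ and $g$ vanish while $A$ equals 1. So $X(A,0)$ is a logical error.

Create $f^{16^k-1}$ first and then add $1$. The syndromes along this path occupy at most $24k+3$ sites, so the energy is at most $96k+12$. ∎

## Appendix A Proofs

### A.1 Splitting and independence

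*Proof of Lemma 2.1.* Put $u\triangleq t+\tau$, so that $\ell_i=\theta_i(u+\alpha_i)$. For $\varnothing\ne I\subseteq\{1,2,3,4\}$, let
$$W_I\triangleq\prod_{i\in I}(u+\alpha_i),\qquad\gamma_I\triangleq\frac{W_I'}{W_I}=\sum_{i\in I}\frac1{u+\alpha_i}.$$
If $\#I\le2$, then $W_I'$ is a non-zero constant. If $\#I=4$, then $W_I=u^4+u$ and $W_I'=1$. If $I$ omits only the index $l$, then $W_I=(u+\alpha_l)^3+1$ and $W_I'=(u+\alpha_l)^2$.

In all cases $\gamma_I$ is a non-zero multiple of $\varphi(e_I)$, where $e_I$ equals $-1$ on $I$ and equals $0$ or $2$ elsewhere.

Let $I$ and $I'$ be the supports of $\varepsilon$ and $\varepsilon'$. Dividing the identity $\gamma_{I\triangle I'}=\gamma_{I'}+\gamma_I$ by its left-hand side gives
$$1=c_0\varphi(v)+c_0'\varphi(v'),\qquad v\triangleq e_{I'}-e_{I\triangle I'},\quad v'\triangleq e_I-e_{I\triangle I'},$$
with $c_0,c_0'\ne0$. Here $v\equiv\varepsilon$, $v'\equiv\varepsilon'$ and $|v|,|v'|\le3$. Raise the identity to the power $2^j$ and multiply by $\varphi(p)$. ∎

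*Proof of Lemma 2.2.* Take a non-zero piece whose support is binary and as small as possible. It has at least two points. Let $j$ be maximal such that these points are all congruent modulo $2^j$. They then lie in exactly two subclasses, with representatives $p$ and $q$.

Every element of $\mathbb F$ is a $2^{j+1}$-th power. So the two parts of the piece have charges $\varphi(p)F_1^{2^{j+1}}$ and $\varphi(q)F_2^{2^{j+1}}$ with $F_1,F_2\in\mathbb F(t)$. These charges are equal, and they are non-zero by minimality. Hence $\varphi(p-q)$ is a $2^{j+1}$-th power.

But the $\ell_i$ have distinct roots, and some coordinate of $p-q$ is not divisible by $2^{j+1}$. This is a contradiction. ∎

### A.2 Moments

*Proof of Lemma 2.3.* For $z\in\mathcal Z$, put $P_z\triangleq(\ell_1(z),\ell_2(z),\ell_3(z))$. These are exactly the common zeros of $f$ and $g$ whose coordinates are $L$-th roots of unity.

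The piece $cx^af$ has moment entries $c\,\varphi(a)(z)\,\theta_1\ell_2(z)$ for $i=2$, and $0$ for $i=3$. The piece $cx^ag$ has entries $0$ and $c\,\varphi(a)(z)\,\theta_1\ell_3(z)$. So the total moment has entries
$$\theta_1\ell_2(z)A(P_z),\qquad\theta_1\ell_3(z)B(P_z).$$
Hence $A$ and $B$ vanish at every $P_z$.

Since $L$ is odd, evaluation identifies $\mathcal R\otimes\overline{\mathbb F}$ with the ring of functions on triples of $L$-th roots of unity. At a triple where $(f,g)\ne(0,0)$, the relation $fA+gB=0$ makes $(A,B)$ a multiple of $(g,f)$. At the other triples, $(A,B)=(0,0)$.

So $(A,B)=(Cg,Cf)$ for some $C\in\mathcal R\otimes\overline{\mathbb F}$. This is a linear system over $\mathbb F$, and so it also has a solution $C\in\mathcal R$. ∎

### A.3 The normal form

*Proof of Proposition 3.1.* The argument is in the spirit of the weighted majority algorithm [11]. We choose the maps $H_j$ in order.

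A *particle* at level $j$ is an initial segment $(p_0,\dots,p_j)$ of a line of descent from some $y\in Y$. It sits at $p_j$ and has weight $w(y)(15/14)^\nu$, where $\nu$ is the number of splits so far.

In each class modulo $2^j$, select two subclasses that carry the largest total weights $W_1\ge W_2$, breaking ties arbitrarily. Points in the selected subclasses do not split. Every other point splits into the two selected subclasses, by Lemma 2.1.

(a) The other subclasses carry total weight $W\le14W_2$. At level $j+1$, the $i$-th selected subclass therefore carries weight
$$W_i+\tfrac{15}{14}W\le W_1+W_2+W.$$
By induction, every class modulo $2^j$ carries weight at most 1 at level $j$. In particular, $w(y)(15/14)^\nu\le1$ for every particle. Since $(15/14)^{11}>2$, this gives $\nu\le k(y)$.

The lines of descent from $y$ thus form a binary tree with at most $2^{k(y)}$ leaves and at most $2^{k(y)}-1$ splits.

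(b) From level $j+1$ onwards, all descendants in a given class modulo $2^j$ lie in its two selected subclasses. So $GN$ is a piece with binary support, and Lemma 2.2 applies.

(c) We may assume that $Y'\ne\varnothing$. The descendants of $Y'$ split at most $2^k\#Y'-1$ times in total. Hence there are three consecutive levels $j_0,j_0+1,j_0+2$ without such a split, where
$$j_0\ge b,\qquad j\triangleq j_0+3\le b+3\cdot2^k\#Y'.$$
By (3.1), the descendants of each of the $i$ sets have extent at most $2^b+6\cdot2^{j_0}<2^j$ at level $j_0$, and hence also at level $j$. Each set therefore contributes at most one point to each class modulo $2^j$.

Finally, if each class contains at most one occupied point, then the subclass of that point is selected at this and at all later levels. ∎

### A.4 Covering and clearing

*Proof of Lemma 4.1.* Put $\sigma\triangleq52\rho$. Pick a point of $X$, and let $B_l$ be the set of points of $X$ within distance $l\sigma$ of it. Let $l$ be the first index with
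$$\#B_{l+1}\le(1+2^{-m})\#B_l.$$
Since $(1+2^{-m})^{2^m}\ge2$ and $\#X<2^{m^2}$, we have $l\le2^mm^2$. Declare $B_l$ a cluster, set $B_{l+1}\setminus B_l$ aside, remove $B_{l+1}$ from $X$, and repeat until no point is left.

The clusters are at mutual distance more than $\sigma$, and $l\sigma+\rho\le R/2$. So the union $U^0$ of their $\rho$-neighbourhoods is admissible. At most $2^{-m}\#X$ points have been set aside. Apply the same procedure to them to obtain $U^1$, and so on. After $m$ rounds no point remains. ∎

*Proof of Lemma 4.2.* We begin with a construction common to both parts.

*Charts.* Let $o_\kappa$ be the centre of a ball of radius $R/2$ that contains $U_\kappa$, and fix a preimage $\tilde o_\kappa$. By (H), each $\xi$ within distance $R$ of $o_\kappa$ has a unique preimage $\tilde\xi$ within distance $R$ of $\tilde o_\kappa$. Let $Y_\kappa$ consist of these preimages, for $\xi$ in the footprint of $\mathcal N$.

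Divide $Y_\kappa$ into *components*, by joining two points whose difference has supremum norm at most $2^n$. A component has at most $2^r$ points, and hence extent at most $2^{n+r}$. By (H), a piece of $\mathcal N$ whose projection lies within distance $R$ of $o_\kappa$ has a $\Lambda$-translate supported in $Y_\kappa$. This translate lies in a single component.

Apply Proposition 3.1 to each component separately. Give every point the weight $2^{-r-1}$. In part (b), add $2^{-r'-1}$ to the weight of each point that projects into $\operatorname{supp}s$. Then $k(y)\le12r$ for all $y$, and $k(y)\le12r'$ for the latter points.

By Proposition 3.1(c), all splits occur at levels below
$$n+r+3\cdot2^{13r}\le n+\eta-4\le K.\tag{A.1}$$
So each split moves a point by a generator, and all descendants of $y$ lie within distance $k(y)$ of $y$.

Call a point of $\mathbb T$ *near* if it is within distance $12r$ of $U$, and *far* otherwise. Use the same words for its preimages. A near point is within distance $12r$ of exactly one $U_\kappa$, and we treat it in the chart of that $\kappa$.

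*Part (a).* For a near point $\xi$ of the footprint, put $M_\xi\triangleq\delta_{\tilde\xi}+G\delta_{\tilde\xi}$, which is a piece. For $a\in\pi^{-1}(\xi)$, let $M_a$ be its translate by $a-\tilde\xi\in\Lambda$. For far points put $M_a\triangleq0$. Replace each $N\in\mathcal N$ by
$$N'\triangleq N+\sum_aN(a)M_a.$$
Both $\pi M_a$ and $\mu(M_a)$ depend only on $\pi(a)$. Since $\sum_N\pi N=0$, the added terms contribute neither to the total projection nor to the total moment. So the new list is a filling of $0$ with the same moment.

In $N'$, each point of $N$ is replaced by at most $2^{12r}$ points within distance $12r$ of it. Together with (3.1) and (A.1), this gives the stated bounds on the complexity, the scale and the footprint.

It remains to check that $\pi(\operatorname{supp}N')$ avoids $U$. This is clear if $N$ has no near point. Otherwise all its near points belong to the same $\kappa$, and $N$ projects to within distance $R/2+13r\le R$ of $o_\kappa$. After a translation by $\Lambda$, we may assume that $N$ is supported in one component of $Y_\kappa$. Then $GN=0$, and so
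$$N'=\sum_{a\text{ near}}N(a)\,G\delta_a+\sum_{a\text{ far}}N(a)\,\delta_a=\sum_{a\text{ far}}N(a)\,(\delta_a+G\delta_a).$$
The right-hand side is supported within distance $12r$ of far points, and so its projection avoids $U$.

*Part (b).* Note that $\operatorname{supp}s$ lies in the footprint of $\mathcal N$. For a component $Y$ of $Y_\kappa$, let $s_Y$ be the lift of $s$ to $Y$. By $(\ast)$ and Proposition 3.1(c), there is a level
$$j=j(Y)\le b+r+3\cdot2^{13r'}\le b+\eta-4$$
at which each class modulo $2^j$ contains at most two descendants of $\operatorname{supp}s_Y$.

**Claim.** $G_js_Y$ vanishes on $\pi^{-1}(U_\kappa)$.

*Argument.* Up to pieces supported in $Y$, the configuration $s_Y$ comes from pieces of $\mathcal N$ that leave the ball of radius $R$ around $o_\kappa$. These project to distance more than $R-r$ from $o_\kappa$. By Proposition 3.1(b), the support of $Gs_Y$ projects to distance more than $R-13r$ from $o_\kappa$. Since $R\ge100r$,
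$$Gs_Y\text{ vanishes within distance }36r\text{ of }\pi^{-1}(U_\kappa).\tag{A.2}$$

Suppose that $G_js_Y$ takes a value $c\ne0$ at some $q\in\pi^{-1}(U_\kappa)$. On the class of $q$ modulo $2^j$, it equals $c\,\delta_q+c'\delta_{q'}$ with $q'\ne q$, where $c'$ may be zero.

Let $H$ be the composition of the maps at level $j$ and above. These preserve the class. So on this class $Gs_Y$ equals $c\,H\delta_q+c'H\delta_{q'}$. The configuration $H\delta_q$ is non-zero, since it has charge $\varphi(q)$, and it is supported within distance $12r$ of $q$.

By (A.2), it must be cancelled. So $c'\ne0$, and the supports of $H\delta_q$ and $H\delta_{q'}$ meet. Then both supports lie within distance $36r$ of $q$, and (A.2) gives $c\,H\delta_q+c'H\delta_{q'}=0$. Taking charges, we get $c\,\varphi(q)+c'\varphi(q')=0$. This contradicts Lemma 2.2 and proves the claim.

Now let $\mathcal M$ consist of the pieces
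$$s(\xi)\big(\delta_{\tilde\xi}+G_{j(Y)}\delta_{\tilde\xi}\big),$$
where $\xi$ runs over the near points of $\operatorname{supp}s$ and $Y$ is the component of $\tilde\xi$. Put $s'\triangleq s+\sum_{M\in\mathcal M}\pi M$.

Points at distance more than $12r$ from $U_\kappa$ have no descendants that project into $U_\kappa$. Hence, on $U_\kappa$,
$$s'=\sum_Y\pi\big(G_{j(Y)}s_Y\big),$$
where the sum runs over the components of $Y_\kappa$. By the claim, $s'$ vanishes on $U$.

Each point of $\operatorname{supp}s$ has been replaced by at most $2^{12r'}$ points. The displacements $u$ satisfy $\|u\|\le12r'$ and $|u|<3\cdot2^{b+\eta-4}$. This gives all the remaining bounds. ∎

### A.5 Rigidity and compression

*Proof of Proposition 4.3.* Let $X$ be the given set of at most $3E$ points, and take $U^0,\dots,U^{m-1}$ from Lemma 4.1. For $i=0,\dots,m-1$, apply Lemma 4.2(a) with
$$U=U^i,\qquad r=r_{m+1+i},\qquad n=K-\Delta+i\eta.$$
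The moment does not change in any round.

Suppose that the final footprint contains a point. Trace it back through the footprints of the successive fillings to a point $\xi\in X$. All points of the resulting chain lie within distance
$$r_{m+1}+12\sum_{i<m}r_{m+1+i}\le\rho$$
of $\xi$. Hence they all lie in one set $U^i$. But the footprint produced in round $i$ avoids $U^i$.

So the final footprint is empty, and the moment is zero. ∎

*Proof of Proposition 4.4.* Let $\mathcal N$ be the given filling, and put $X\triangleq\operatorname{supp}s\cup\operatorname{supp}\tilde s$. Take $U^0,\dots,U^{m-1}$ from Lemma 4.1. Put
$$r\triangleq r_m+2,\qquad b_i\triangleq b+i\eta,\qquad n_i\triangleq n+i\eta.$$
Starting from $\sigma_0\triangleq s+\tilde s$, we construct configurations $\sigma_i$, and fillings $\mathcal M_i$ of $\sigma_i+\sigma_{i+1}$, such that:

1. $\sigma_i$ has at most $2^{r_i}$ points, each of the form $\xi+\pi(u)$ with $\xi\in X$, $\|u\|\le r_i$ and $|u|\le2^{b_i}$;
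2. $\mathcal M_i$ has complexity $24r_i$ and scale $b_{i+1}$, and its footprint lies within distance $r_{i+1}$ of $X$.

Suppose that $\sigma_i$ has been constructed, with $i<m$. The concatenation of $\mathcal N,\mathcal M_0,\dots,\mathcal M_{i-1}$ is a filling of $\sigma_i$, with complexity $r$ and scale $n_i$. We verify $(\ast)$ for $\sigma_i$, with parameters $n_i$ and $b_i$.

If $b=n$, then $(\ast)$ is trivial. Otherwise, consider a subset as in $(\ast)$. Divide it into two parts according to whether the point $\xi$ in property 1 belongs to $\operatorname{supp}s$ or not. Let $q,q'$ be in the same part, with displacements $u,u'$. The vector
$$v\triangleq(q-u)-(q'-u')$$
projects to a difference of two points of $\operatorname{supp}s$, or of two points of $\operatorname{supp}\tilde s$. Moreover,
$$\|v\|\le2R+2r_i\le4R,\qquad|v|\le2^{n_i+r}+2^{b_i+1}\le2^{n+\Delta}.$$
The gap condition gives $|v|\le2^b$. Hence $|q-q'|\le2^b+2^{b_i+1}\le2^{b_i+r}$, which proves $(\ast)$.

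Lemma 4.2(b), with $U=U^i$ and $r'=r_i$, now provides $\sigma_{i+1}$ and $\mathcal M_i$. Properties 1 and 2 hold because $13r_i\le r_{i+1}$ and $2^{b_i}+2^{b_i+\eta-1}\le2^{b_{i+1}}$. In addition, $\sigma_{i+1}$ vanishes on $U^i$.

A point of $\sigma_m$ could be traced back through the supports of $\sigma_{m-1},\dots,\sigma_0$ to some $\xi\in X$, staying within distance $r_m\le\rho$ of $\xi$. This chain would lie in one set $U^i$, which is impossible. So $\sigma_m=0$.

Consequently, the concatenation of $\mathcal M_0,\dots,\mathcal M_{m-1}$ is a filling of $s+\tilde s$. Its supports have total cardinality at most $m\,2^{24r_{m-1}}\le2^{r_m}$. By property 2, it has the required complexity, scale and footprint. ∎

*Remark.* Sparse relations produced by the Frobenius map have been studied at length in connection with mixing of algebraic $\mathbb Z^d$-actions; see Masser [12]. Their consequences for the memory time of the cubic code are analysed in [3]. No result from these works is used above.
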